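# Chords of longest cycles in graphs of large minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen conjectured in 1976 that every longest cycle in a 3-connected graph has a chord, and Harvey conjectured the same for 2-connected graphs of minimum degree at least 3. We prove both conjectures for all graphs of minimum degree at least $10^9$. Previously, a minimum degree of order $\sqrt n$ was required, where $n$ is the number of vertices. The proof extends Thomassen's independent dominating set method from stars to rooted forests, whose roots we select with the Lovász Local Lemma. We also disprove a strengthening of both conjectures proposed by Zhan.

**Keywords:** Longest cycle; chord; independent dominating set; Lovász Local Lemma

**MSC 2020:** 05C38, 05C40, 05D40

## 1 Introduction

Our starting point is Thomassen's chord conjecture from 1976, which asserts that in a 3-connected graph every longest cycle has a chord [12]. Harvey [6] conjectured that 2-connectedness and minimum degree 3 already suffice. We prove that *every longest cycle in a 2-connected graph of minimum degree at least $10^9$ has a chord*. For smaller minimum degree both conjectures remain open, and we have not optimised the constant.

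Graphs are finite and simple. A *chord* of a cycle $C$ is an edge outside $E(C)$ with both ends on $C$. We write $|C|$ for the length of $C$, and $v^-,v^+$ for the two neighbours of a vertex $v$ along $C$. A vertex of a path $P$ is *$P$-bound* if all of its neighbours lie on $P$.

The chord conjecture is known for cubic graphs [13, 15], for planar graphs of minimum degree at least 4 [18], for certain locally planar graphs [9], and for graphs without a $K_{3,3}$-minor [1]. It also holds for graphs of order $n$ and circumference at least $n-\sqrt n$ [16]. Thomassen [15] showed that in a 3-connected graph of minimum degree at least 4, *some* longest cycle has a chord. Harvey [6] showed that *every* longest cycle has a chord if the minimum degree is at least $c\sqrt n$ for a suitable constant $c$. His theorem assumes no connectivity, and in that setting the order $\sqrt n$ is best possible. To our knowledge, no constant lower bound on the minimum degree, or even on the connectivity, was known to imply the chord conjecture.

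Our approach comes from the search for a second hamiltonian cycle. Thomassen [13, 14] obtained such a cycle by a parity argument from an independent dominating set, and found this set with the Lovász Local Lemma. The method was refined by Haxell, Seamone, and Verstraete [8] and extended by Goedgebeur, Jooken, Lo, Seamone, and Zamfirescu [5]. These applications of the Local Lemma need control of the maximum degree, which we do not have.

The paper has three further sections. In Section 2 we use the Petersen graph to disprove a conjecture of Zhan [17] on bound vertices, which would have implied the conjectures of Thomassen and Harvey. In Section 3 we give a version of the independent dominating set method in which a vertex may be dominated along a path of any length. In Section 4 we combine this with a weighting argument and the Local Lemma to prove the main result. It holds more generally for longest cycles through a prescribed edge.

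## 2 Counterexamples to Zhan's conjecture

Zhan proposed the following.

**Conjecture 1** (Conjecture 3 in [17]). *Let $x,y$ be distinct vertices of a $k$-connected graph, where $k\ge2$. Then every longest $xy$-path $P$ has $k-1$ inner vertices which are $P$-bound.*

Li and Liu [10] verified the case $k=2$ for cubic graphs. Zhan also stated the weaker conjecture that for $k=2$ the path has at least one $P$-bound vertex, possibly an end, and showed that this implies Harvey's conjecture. Even the weaker statement fails. As in Fleischner's construction of uniquely hamiltonian graphs [4], we start from a cycle in a cubic graph which has a uniqueness property. The Petersen graph plays a related role in [5, Section 5].

**Theorem 1.** *There are infinitely many 2-connected graphs containing vertices $x,y$ and a longest $xy$-path $P$ which has no $P$-bound vertex.*

*Proof.* Let $z$ be a vertex of the Petersen graph $\mathbf P$. The graph $\mathbf P-z$ arises from $K_{3,3}$ by subdividing the edges of a perfect matching, so it has exactly two hamiltonian cycles. Let $Q=u_1\dots u_9u_1$ be one of them, labelled so that the other avoids $u_9u_1$. Since $\mathbf P$ is not hamiltonian, $Q$ is the only cycle of $\mathbf P$ containing $u_9u_1$ and all of $u_1,\dots,u_9$.

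Fix $m\ge18$. For $1\le i\le 9$, let $G_i$ consist of a path $x_is_iv_{i,1}\dots v_{i,m}$ and vertices $t_{i,1},\dots,t_{i,m}$, where $t_{i,j}$ is adjacent to $x_i$ and $v_{i,j}$. In $\mathbf P$, replace each $u_i$ by $G_i$. The edge $u_iu_{i+1}$ becomes $v_{i,m}x_{i+1}$ (indices modulo 9), and the third edge at $u_i$ is attached to $s_i$. Finally, subdivide once each of the three edges which were chords of $Q$. Call the resulting graph $G$.

The nine paths combine to a cycle $C$ of length $9(m+2)$. Every vertex off $C$ has at least two neighbours on $C$, so $G$ is 2-connected. Every vertex on $C$ has a neighbour off $C$. Put $x=x_1$, $y=v_{9,m}$, and $P=C-xy$. It remains to show that no cycle $D$ through the edge $xy$ is longer than $C$.

Only three edges leave $G_i$, so $D$ either misses $G_i$ or meets it in a single path. This path contains at most two vertices $t_{i,j}$, since each of them is adjacent to $x_i$ on $D$. Hence, if $D$ misses some $G_i$, then
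$$|D|\le 8(m+4)+4\le 9(m+2).$$
Otherwise $D$ corresponds to a cycle of $\mathbf P$ through $u_9u_1$ and all of $u_1,\dots,u_9$, which must be $Q$. Then $D$ traverses each $G_i$ from $x_i$ to $v_{i,m}$, and so uses exactly one of $s_i,t_{i,1},\dots,t_{i,m}$. Again $|D|\le9(m+2)$. ∎

These graphs have vertices of degree 2, so they do not contradict the conjectures of Thomassen and Harvey.

## 3 The independent dominating set method with forests

Let $C$ be a hamiltonian cycle of $G$. Thomassen [13, 14] showed that $G$ has a second hamiltonian cycle if some set $S$ is independent in $C$ and dominating in $G-E(C)$. Domination means that $G-E(C)$ has a spanning forest of stars centred in $S$. Such a set need not exist even in 5- and 6-regular graphs [5].

We shall replace the stars by arbitrary trees. For this we use the following extension of Thomason's lollipop theorem [11].

**Theorem 2** (Cameron and Thomassen [2]). *Let $e$ be an edge of a graph which has a vertex of odd degree. Then the number of cycles containing $e$ and all vertices of odd degree is even.*

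**Lemma 1.** *Let $C$ be a cycle in a graph $G$, let $e\in E(C)$, let $S\subsetneq V(C)$, and put $A=V(C)\setminus S$. Let $F$ be a forest in $G$ and $J_0$ a set of edges of $G$ such that*

1. *$E(C)$, $E(F)$, and $J_0$ are pairwise disjoint;*
2. *$S\subseteq V(F)$, and every component of $F$ contains exactly one vertex of $S$;*
3. *a vertex outside $F$ has odd degree in $J_0$ if and only if it lies on $C$.*

*Then there is a cycle $D\ne C$ through $e$ and all of $A$, with $E(D)\subseteq E(C)\cup E(F)\cup J_0$, such that $(C\cup F)-E(D)$ is a forest in which no component contains two vertices of $V(D)\setminus A$.*

*Proof.* Consider the edge sets $J$ with
$$J_0\subseteq J\subseteq J_0\cup E(C)\cup E(F)$$
in which every vertex of $A$ has odd degree. Such a set *supports* a cycle $D$ if $e\in E(D)\subseteq J$ and $D$ contains every vertex of odd degree in $J$. As $A\neq\emptyset$, Theorem 2 shows that each $J$ supports an even number of cycles.

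A set supporting $C$ has the form $J_0\cup E(C)\cup X$ with $X\subseteq E(F)$. The requirement is that the vertices of $A$ have odd degree and the vertices off $C$ have even degree. Outside $F$ this holds by (3). Inside $F$ it prescribes the parity of the degree in $X$ of every vertex not in $S$. Rooting $F$ at $S$ and working from the leaves, we see that exactly one $X$ qualifies. So exactly one set supports $C$, and consequently some cycle $D\ne C$ is supported by an odd number of sets. This cycle contains $e$ and $A$.

Suppose that $(C\cup F)-E(D)$ contains a cycle, or a path joining two vertices of $V(D)\setminus A$, and let $Y$ be its edge set. Then $J\mapsto J\mathbin{\triangle}Y$ is an involution without fixed points on the sets supporting $D$. This is impossible, as their number is odd. ∎

The roots will be chosen with the Local Lemma, in the following form.

**Theorem 3** (Lovász Local Lemma [3]). *Let $(E_i)_{i\in I}$ be finitely many events, where $E_i$ is mutually independent of the events $E_j$ with $j\notin I_i\cup\{i\}$. Suppose there are numbers $0<x_i<1$ with*
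$$\mathbb P(E_i)< x_i\prod_{j\in I_i}(1-x_j)\quad\text{for all } i\in I.$$
*Then with positive probability none of the events occurs.*

## 4 The chord conjecture for large minimum degree

We now turn to the following two conjectures.

**Conjecture 2** (Thomassen [12]). *Every longest cycle in a 3-connected graph has a chord.*

**Conjecture 3** (Harvey [6]). *Every longest cycle in a 2-connected graph of minimum degree at least 3 has a chord.*

**Theorem 4.** *Let $G$ be a 2-connected graph of minimum degree at least $10^9$, let $C$ be a chordless cycle in $G$, and let $e\in E(C)$. Then $G$ has a cycle through $e$ which is longer than $C$.*

Thus Conjectures 2 and 3 hold for graphs of minimum degree at least $10^9$. For these graphs we also obtain an approximate version of the statement refuted in Theorem 1.

**Corollary 1.** *Let $G$ be a 2-connected graph of minimum degree at least $10^9$. Let $Q$ be a longest cycle of $G$, or a longest path between two given distinct vertices. Then some vertex of $Q$ has fewer than $10^9$ neighbours outside $Q$.*

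*Proof.* If $Q$ is a path, it has at least three vertices. Close it to a cycle by the edge joining its ends, adding this edge to $G$ if necessary. In either case we have a cycle $C$ with vertex set $V(Q)$ which is a longest cycle through one of its edges. Deleting all chords of $C$ preserves 2-connectedness. If the assertion fails, the minimum degree remains at least $10^9$, contrary to Theorem 4. ∎

For the remainder of the paper, let $G$, $C$, and $e$ be as in Theorem 4, and put
$$a=10^4,\qquad b=2a+5,\qquad d=2b,\qquad \ell=2d^3.$$
The *attachments* of a component of $G-V(C)$ are its neighbours on $C$. A component is *large* if it has at least $a$ attachments, and *small* otherwise. Let $\mathcal H$ be the set of large components. A vertex of $C$ is

- *rich* if it is an attachment of at least $d$ large components;
- *thick* if it is not rich but has two neighbours in the same large component;
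- *poor* otherwise.

A poor vertex has at least $10^9-d-1>6a^2$ neighbours in small components.

We shall apply Lemma 1 after contracting the large components. The small components provide $J_0$, and the large ones provide $F$. The set $S$ will be nearly independent, which ensures that $|D|\ge|C|$. The main difficulty is to exclude equality. For this we choose $F$ according to a weighting of the large components.

### 4.1 Long paths through the small components

**Lemma 2.** *There is a subgraph $R$ of $G$, each of whose edges has an end in a small component, such that*

- (R1) *every poor vertex lies in $R$;*
- (R2) *every component of $R$ contains at least two vertices of $C$;*
- (R3) *every path in $R$ joining two vertices of $C$, with no inner vertex on $C$, has at least six inner vertices.*

*Proof.* We assign to each poor vertex $v$ a small component $B(v)$ of which it is an attachment. Say that $v$ is of the *first kind* if it is an attachment of at least $a$ small components. By Hall's theorem, vertices of the first kind can be assigned pairwise distinct components. For every other poor vertex $v$, choose $B(v)$ to contain more than $6a$ neighbours of $v$.

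Start with the empty graph $R$ and treat the poor vertices one at a time, beginning with those of the first kind. If the current vertex $v$ is already in $R$, do nothing. Otherwise put $Z=V(C)\cup V(R)$. Call a path $vp_1\dots p_mz$ *admissible* if $m\ge6$, all $p_i$ lie in $B(v)-Z$, and $z\in Z\setminus\{v\}$. Add a shortest admissible path to $R$.

Before proving that an admissible path always exists, we note a property of each path added: *a vertex $u$ which is still outside $R$ has at most six neighbours among $p_1,\dots,p_m$.* Indeed, if $u\in V(C)$, then minimality shows that $u$ is not adjacent to $p_i$ for $6\le i<m$. If $u$ lies in $B(v)$, then it is not adjacent to both $p_i$ and $p_j$ with $4\le i\le j-3$, since otherwise $vp_1\dots p_iup_j\dots p_mz$ would be a shorter admissible path. No other vertex has a neighbour in $B(v)$.

Now consider the moment at which $v\notin V(R)$ is treated. The vertices of $R$ in $B(v)$ are the inner vertices of fewer than $a$ earlier paths. So every vertex outside $R$ has fewer than $6a$ neighbours among them. If $v$ is of the first kind, there are no such vertices at all. In either case $v$ has a neighbour in some component $B'$ of $B(v)-Z$. Each vertex of $B'$ has fewer than $7a$ neighbours outside $B'$. Thus $B'$ has minimum degree at least 9, and contains a cycle $Q$ of length at least 10.

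Since $G$ is 2-connected, there are two disjoint $Z$–$Q$ paths. Apart from their first vertices, they lie in $B'$. We may assume that one of them starts at $v$. If not, follow a path from $v$ through $B'$ until it first meets $Q$ or one of the two paths, and reroute one of them accordingly. Together with the longer arc of $Q$ between their ends, the two paths form an admissible path.

Properties (R1) and (R2) follow from the construction. Let $P$ be a path as in (R3), and let $P'$ be the last added path sharing an edge with $P$. The inner vertices of $P'$ lie off $C$ and have degree 2 in the union of $P'$ and the earlier paths. Therefore $P$ contains $P'$, which gives (R3). ∎

Fix such a graph $R$. Call a component of $R$ *odd* if all of its vertices on $C$ are poor and their number is odd. By (R2), this number is at least 3. In every odd component choose three vertices of $C$. We refer to these disjoint sets as the *triples*. Let $\Pi$ be a maximal matching in the subgraph of $C$ induced by the union of the triples.

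### 4.2 Weighting the large components

For each $h\in\mathcal H$ fix a set $N(h)$ of exactly $a$ attachments. A vertex may lie in arbitrarily many of these sets, so the Local Lemma does not give an independent set meeting all of them. The weighting will single out a subfamily of bounded overlap which it suffices to meet.

A vertex is *popular* if it lies in $N(h)$ for at least $ad$ components $h$. Popular vertices are rich. Any set $X$ of popular vertices meets $N(h)$ for at least $d|X|$ components $h$. By Hall's theorem, we can therefore give each popular vertex $x$ a list $L(x)$ of $d$ large components attached at $x$, so that these lists are pairwise disjoint. For every other rich vertex $v$, let $L(v)$ be any set of $d$ large components attached at $v$.

A *weighting* is a function $w$ from $\mathcal H$ to the positive integers. We extend it to $V(C)$ by
$$w(x)=\min_{h\in L(x)}w(h)\ \text{ if $x$ is popular},\qquad w(x)=0\ \text{ otherwise}.$$
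It determines two kinds of thresholds.

- For $v\in V(C)$, let $\tau(v)$ be the maximum of the values $w(x)$, where $x$ has distance at most 2 from $v$ along $C$, and the values $w(h)$, where $N(h)$ contains $v^-$ or $v^+$.
- For $h\in\mathcal H$, let $r(h)$ be the maximum of $w(h)$ and the values $\tau(v)$, where $v$ is rich and $h\in L(v)$.

A rich vertex $v$ is *low* if $w(h)\le\tau(v)$ for all $h\in L(v)$. A large component $h$ is *needy* if $w(x)\le r(h)$ for all $x\in N(h)$. The next proof is a local improvement argument, in the spirit of those used for median orders [7].

**Lemma 3.** *There is a weighting such that*

- (W1) *the lists of the low vertices have a system of distinct representatives;*
- (W2) *every vertex lies in $N(h)$ for at most $\ell$ needy components $h$.*

*Proof.* Choose $w$ to minimise
$$\Psi=(d+1)\cdot|\{\text{low vertices}\}|+|\{\text{needy components}\}|.$$
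To *raise* a set $Y\subseteq\mathcal H$ is to give all its members a common weight larger than every present weight. This decreases no value of $w$. Since the lists of popular vertices are disjoint, it changes $w(x)$ for at most $|Y|$ vertices $x$. Hence it changes $\tau$ for at most $(2a+5)|Y|=b|Y|$ vertices, and $r$ for at most $(bd+1)|Y|$ components. A vertex can become low, or a component become needy, only if its threshold changes.

Suppose that $h$ lies in the lists of $q$ low vertices, and raise $\{h\}$. Each of these vertices ceases to be low unless its threshold changes. By the choice of $w$,
$$0\le(d+1)(b-q)+bd+1,$$
so $q\le2b=d$. As every list has $d$ members, Hall's theorem gives (W1).

Suppose next that $x$ lies in $N(h)$ for $q$ needy components $h$. If $x$ is not popular, then $q<ad\le\ell$. Otherwise raise $L(x)$. Now $w(x)$ exceeds all former thresholds, so each of these $q$ components ceases to be needy unless its threshold changes. Thus
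$$0\le(d+1)bd+(bd+1)d-q,$$
and $q\le d^3+d^2/2+d\le\ell$. ∎

From now on, $w$ is a weighting as in Lemma 3.

### 4.3 Choosing the roots

As in [14] and [5, Section 4.1], we apply the Local Lemma with one type of event for independence and one for domination.

**Lemma 4.** *There are sets $S_1,S_2\subseteq V(C)$ such that, with $S=S_1\cup S_2$,*

- (S1) *$S_1$ meets $N(h)$ for every needy $h$;*
- (S2) *$S_2$ consists of exactly one vertex from each triple;*
- (S3) *no vertex of $S_1$ has a neighbour along $C$ which lies in $S$;*
- (S4) *no edge of $\Pi$ has both ends in $S$.*

*Proof.* For $z\in V(C)$ let $X(z)=\{z^-,z^+\}$, with one exception. If $\{z^-,z^+,t\}$ is a triple and $tt'\in\Pi$, then we add $t'$ to $X(z)$. Say that distinct vertices $z,z'$ *clash* if they are adjacent on $C$, or if $X(z)$ and $X(z')$ meet a common triple.

Each set $X(z)$ meets at most two triples. Each vertex lies in at most four sets $X(z)$: twice as a neighbour of $z$, and at most twice in the role of $t'$, since $t'$ determines $\{z^-,z^+\}$. So each triple meets at most 12 of these sets, and each vertex clashes with at most $2+2\cdot11=24$ others.

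Put each vertex of $C$ into $S_1$ independently with probability $1/100$. For each clashing pair, consider the event that both vertices are chosen. It has probability $10^{-4}$. For each needy $h$, consider the event that no vertex of $N(h)$ is chosen. It has probability at most $\exp(-100)$.

By (W2), an event of the first type shares a vertex with at most 46 other events of the first type and at most $2\ell$ of the second. For an event of the second type, the corresponding bounds are $24a$ and $a\ell$. Assign $\mu=2\cdot10^{-4}$ to events of the first type and $\nu=1/(2a\ell)$ to those of the second. We have $4a\ell<6\cdot10^{18}<\exp(44)$, and so
$$\mu(1-\mu)^{46}(1-\nu)^{2\ell}\ge\mu\left(1-46\mu-\frac1a\right)>10^{-4},$$
$$\nu(1-\mu)^{24a}(1-\nu)^{a\ell}\ge\frac{\exp(-49)}{4a\ell}>\exp(-100).$$
By Theorem 3 there is a set $S_1$ which satisfies (S1) and contains no clashing pair.

Call a vertex *available* if it lies in no $X(z)$ with $z\in S_1$. Each triple meets at most one of these sets. Hence it either has at least two available vertices, or has exactly one, whose partner in $\Pi$ (if there is one) is not available. In the first case place mass $1/2$ on each of two available vertices. In the second case place mass 1 on the available vertex.

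Partition the union of the triples into *blocks*, namely the edges of $\Pi$ and the unmatched single vertices. Every triple has mass 1, and every block has mass at most 1. By Hall's theorem we can choose an available vertex in each triple so that no two chosen vertices are in the same block. Let $S_2$ be the set of chosen vertices. Then (S2) and (S3) hold. By (S3), an edge of $\Pi$ with both ends in $S$ would have both ends in $S_2$, so (S4) holds as well. ∎

### 4.4 Proof of Theorem 4

Suppose that no cycle of $G$ through $e$ is longer than $C$. Let $G'$ arise from $G$ by contracting each $h\in\mathcal H$ to a vertex, also called $h$, and removing parallel edges. Every cycle of $G'$ through $e$ expands to a cycle of $G$ through $e$ which is at least as long. So no cycle of $G'$ through $e$ is longer than $C$.

Take $S$ from Lemma 4 and put $A=V(C)\setminus S$. By (S2) and (S3), $A$ is not empty.

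**The forest $F$.** Let $U$ consist of $\mathcal H$, $S$, and all rich and thick vertices. We give each element of $U\setminus S$ a *parent* $p(\cdot)$, adjacent to it in $G'$, as follows.

1. If $h$ is needy, then $p(h)\in N(h)\cap S_1$.
2. If $h$ is not needy, then $p(h)\in N(h)$ and $w(p(h))>r(h)$. In particular, $p(h)$ is popular.
3. If $v\in A$ is rich and not low, then $p(v)\in L(v)$ and $w(p(v))>\tau(v)$.
4. If $v\in A$ is low, then $p(v)\in L(v)$ is its representative from (W1).
5. If $v\in A$ is thick, then $p(v)$ is a large component containing two neighbours of $v$.

Let $F$ be the graph on $U$ whose edges join each vertex to its parent. For $h\in\mathcal H$ put
$$\varphi(h)=\begin{cases}w(h)&\text{if $h$ is needy},\\ w(p(h))&\text{otherwise.}\end{cases}$$
Then $\varphi(h)\ge w(h)$. If $x=p(h)$ is not in $S$, then $h$ is not needy, $x$ is popular, and $h'=p(x)$ lies in $L(x)$. Hence
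$$\varphi(h')\ge w(h')\ge w(x)=\varphi(h)>w(h).\tag{1}$$
It follows that repeatedly passing to the parent always leads to $S$. So $F$ is a forest with exactly one vertex of $S$, its *root*, in each component. As the vertices of $S_2$ are poor, every root which has a child lies in $S_1$.

**The set $J_0$.** In each component $K$ of $R$ choose a set $T_K\subseteq V(K)\cap V(C)$ of even size which contains all poor vertices of $K$ outside $S$. To do so, start with all poor vertices of $K$. If their number is odd, add a vertex of $V(K)\cap V(C)$ which is not poor. If there is none, then $K$ is odd, and we remove its vertex in $S_2$ instead.

Pair up the vertices of $T_K$, join each pair by a path in $K$, and take the symmetric difference of the edge sets of these paths. Let $J_0$ be the union of the resulting sets. Every poor vertex outside $S$ has odd degree in $J_0$, and every vertex off $C$ has even degree in $J_0$.

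Lemma 1 now applies in $G'$. Let $D$ be the cycle it provides, and put $W=V(D)\setminus A$.

The vertices of $V(D)\cap V(C)$ divide both $C$ and $D$ into paths. Discard those paths which consist of a common edge of $C$ and $D$. Call the remaining paths of $C$ *gaps*, and the remaining paths of $D$ *ears*. There is at least one gap, since $D\ne C$. All inner vertices of gaps lie in $S$. Since $C$ is chordless, every ear has an inner vertex. Each ear either lies in $R$ or consists of two edges of $F$ at a vertex of $\mathcal H$.

**Claim 1.** *We have $|D|=|C|$, and every gap and every ear has exactly one inner vertex.*

*Proof of Claim 1.* Each vertex of $V(D)\cap V(C)$ is an end of equally many gaps and ears. Pair them up at that vertex. For a gap, let $g$ be its number of inner vertices, and let $\beta,\beta'\ge1$ be the numbers of inner vertices of the ears paired with it at its two ends. Then
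$$|D|-|C|=\sum_{\text{gaps}}\left(\frac{\beta+\beta'}2-g\right).\tag{2}$$
A term with $g=0$ is positive. A term with $g=1$ is non-negative, and vanishes only if $\beta=\beta'=1$.

Consider a gap with inner vertices $s_1,\dots,s_g$, where $g\ge2$. By (S3), these all lie in $S_2$, and hence in triples. By (S4), no edge of $\Pi$ joins two of them. The maximality of $\Pi$ now implies that $g\le3$, and that $s_1$ or $s_g$ is matched to an end $u$ of the gap. The vertex $u$ is poor, and it is not in $S$ by (S4). So $u\notin U$, and every ear at $u$ lies in $R$. By (R3), the term of this gap is at least $7/2-3>0$.

Since $|D|\le|C|$, all terms in (2) vanish, and the claim follows. ∎

By Claim 1 and (R3), no ear lies in $R$. Thus $D\subseteq C\cup F$, and $D$ meets $\mathcal H$. Put $M=V(C)\setminus V(D)$, so that $M\subseteq S$. The ends of the ears are exactly the vertices $s^-,s^+$ with $s\in M$. We call them *terminals*.

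**Claim 2.** *Every terminal is a rich vertex outside $S$.*

*Proof of Claim 2.* A terminal $v$ is incident with an edge of $F$, so $v\in U$. If $v$ were in $S$, it would have a child and so lie in $S_1$, contradicting (S3).

Suppose that $v$ is thick. Then $v$ has no child, so an ear at $v$ has the form $v\,p(v)\,u$. Choose a neighbour of $u$ in the component $p(v)$, and a different neighbour of $v$ in this component. Joining them inside $p(v)$, we can expand $D$ to a cycle of $G$ through $e$ which is longer than $C$, a contradiction. ∎

**Claim 3.** *For every $s\in M$, some vertex of $V(D)\cap\mathcal H$ is a descendant in $F$ of $s^-$, $s$, or $s^+$.*

*Proof of Claim 3.* Every edge of $(C\cup F)-E(D)$ has both ends in $U$. Let $\Phi$ be the graph on $U$ formed by these edges. By Lemma 1, $\Phi$ is a forest, and each of its components contains at most one vertex of $W$. Moreover,
$$|E(\Phi)|=|E(F)|+|C|-|D|=|U|-|S|,$$
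so $\Phi$ has $|S|$ components. We also have $W\subseteq U$ and $|W|=|D|-|A|=|S|$. Hence every component of $\Phi$ meets $W$.

Let $K$ consist of $s^-$, $s$, $s^+$ and all their descendants, and suppose that $K$ contains no vertex of $V(D)\cap\mathcal H$. By Claim 2, the only vertex of $S$ in $K$ is $s$, which is not on $D$. So $K\cap W=\emptyset$.

If $x\in K$ is a terminal, then no ear joins $x$ to one of its children. Therefore $x$ is the end of exactly one ear, and hence of exactly one gap. This ear contains $p(x)$, so $p(x)\notin K$, which forces $x\in\{s^-,s^+\}$. Consequently, the only edges of $C$ which lie in $\Phi$ and meet $K$ are $s^-s$ and $ss^+$.

The only edges of $F$ leaving $K$ join $s^-$ and $s^+$ to their parents, and we have just seen that these lie in $D$. Thus no edge of $\Phi$ leaves $K$. This gives a component of $\Phi$ missing $W$, a contradiction. ∎

Choose $h\in V(D)\cap\mathcal H$ with $\varphi(h)$ as small as possible. Its two neighbours on $D$ are terminals. We show that one of them, $v$, satisfies
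$$\tau(v)<\varphi(h).\tag{3}$$

If $h$ is not needy, let $v$ be one of these neighbours which is a child of $h$. By Claim 2 it is rich, so $h\in L(v)$ and
$$\tau(v)\le r(h)<w(p(h))=\varphi(h).$$
If $h$ is needy, then $p(h)\in S$, so by Claim 2 both neighbours are rich children of $h$. Distinct low vertices have distinct parents, so one of the two, $v$, is not low. Then $\tau(v)<w(h)=\varphi(h)$. This proves (3).

Let $s\in M$ be a neighbour of $v$ along $C$. By Claim 3, some $h_1\in V(D)\cap\mathcal H$ is a descendant of a vertex $u\in\{s^-,s,s^+\}$. Let $h_2$ be the child of $u$ on the path from $h_1$ to $u$ in $F$. By (1), we have $\varphi(h_1)\le\varphi(h_2)$.

If $h_2$ is not needy, then $\varphi(h_2)=w(u)\le\tau(v)$, because $u$ has distance at most 2 from $v$ along $C$. If $h_2$ is needy, then $u\in S$, so $u=s$ by Claim 2. Thus $s\in N(h_2)$ and $\varphi(h_2)=w(h_2)\le\tau(v)$. In both cases (3) yields
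$$\varphi(h_1)\le\varphi(h_2)\le\tau(v)<\varphi(h).$$
This contradicts the choice of $h$ and completes the proof of Theorem 4. ∎
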